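\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Spin}{{\rm Spin}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\G}{{\rm G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dvol}{\mathrm{dvol}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$\Spin(7)$-instantons from Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Clarke and Oliveira on a bubbling family of $\Spin(7)$-instantons over the Bryant--Salamon manifold and orbifolds. The curvature of each connection is a combination of two fixed $2$-forms, and both lie in $\mathfrak{spin}(7)$ because quaternionic multiplication in the fibres preserves the Cayley form. So no differential equation has to be derived or solved. The singularity of the limit is removed by an explicit change of gauge, and the bubble and its energy are obtained by rescaling.
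\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns an explicit example of non-compactness in $8$-dimensional gauge theory. Its aim is to show that the example needs little more computation than the basic instanton on $\mathbb{R}^4$.

\subsection*{$\Spin(7)$-instantons}

Let $(M,g)$ be an $8$-manifold with a parallel Cayley form $\Theta$, so that its holonomy lies in $\Spin(7)$. A connection $A$ over $M$ is a $\Spin(7)$-instanton when
\begin{equation}\label{eq:instanton}
*F_A=-F_A\wedge\Theta .
\end{equation}
By work of Tian \cite{Tian} and Tao--Tian \cite{TT}, a sequence of instantons with bounded energy is expected to lose energy by forming anti-self-dual bubbles transverse to a Cayley set.

The first complete metric with holonomy $\Spin(7)$, due to Bryant and Salamon \cite{BS}, lives on a spinor bundle of $\mathbb{S}^4$. Kanno--Yasui \cite{KY} and Clarke \cite{Clarke} studied instantons on it by reduction to ordinary differential equations. Clarke and Oliveira \cite{CO} then found a family of smooth $\SU(2)$-instantons that bubbles along the zero section, in parallel with results of Lotay and Oliveira \cite{LO} for $\G_2$. Ghosh \cite{Ghosh} rederived this family over $\mathbb{S}^4$ by homogeneous methods, again through an ODE, and studied its deformations. Recently Chi and Sol\'e-Farr\'e \cite{CS} used dynamical systems to exhibit similar bubbling on spaces with Aloff--Wallach principal orbits.

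\subsection*{Summary of the main result}

Throughout, $(Z,g_Z)$ is a compact spin $4$-orbifold which is anti-self-dual and Einstein, with scalar curvature $s>0$. We write $\pi:E\to Z$ for its positive spinor bundle, give $E$ the Bryant--Salamon structure, and identify $Z$ with the zero section, which is Cayley. For $\kappa>0$ let
\[
A^{asd}_\kappa=\frac{\kappa\,\Im(\bar x\,dx)}{1+\kappa|x|^2}
\]
be the charge-$1$ anti-self-dual connection on $\HH=\mathbb{R}^4$ of \cite{BPST}, in the notation of \cite{Atiyah}. We prove the main theorem of \cite{CO}, for the same family of connections, in the following precise form.

\begin{Mtheorem}[Clarke--Oliveira]
The trivial bundle $E\times\mathbb{C}^2$ carries smooth $\Spin(7)$-instantons $A_y$, $y\in[0,\infty)$, with gauge group $\SU(2)$, and $A_y$ is irreducible when $y>0$. As $y\to\infty$ they converge in $C^\infty_{\rm loc}(E\setminus Z)$ to an instanton $A_{\lim}$, and the following hold.
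\begin{enumerate}
\item[(a)] $A_{\lim}$ is the restriction to $E\setminus Z$ of a smooth $\Spin(7)$-instanton on $\pi^*E\to E$.
\item[(b)] Let $\kappa>0$, $z\in Z$ and $\lambda=\sqrt{\kappa/y}$. The pull-back of $A_y$ under the map $x\mapsto\exp_z(\lambda x)$ on $N_zZ\cong\HH$ converges to $A^{asd}_\kappa$ in $C^\infty_{\rm loc}(\HH)$.
\item[(c)] For every continuous, compactly supported function $f$ on $E$,
\[
\lim_{y\to\infty}\int_E f\,|F_{A_y}|^2=\int_E f\,|F_{A_{\lim}}|^2+8\pi^2\int_Z f .
\]
\end{enumerate}
\end{Mtheorem}

Two further statements accompany this theorem in \cite{CO}: the ansatz has no other solutions, and $|F_{A_y}|^2-|F_{A_{\lim}}|^2$ is integrable over all of $E$. We do not need them, but we recover them in Remark \ref{rem:unique} and Proposition \ref{prop:integrable}.

\subsection*{Outline of the proof}

The unit quaternions act on the fibres of $E$ from the right, and this action preserves $\Theta$. The $1$-forms dual to its three Killing fields form an $\mathfrak{su}(2)$-valued $1$-form $\beta$. For a suitable radial function $h$ we put $A_y=\beta/(y^{-1}+h)$. The curvature is then a combination of $d\beta$ and $dh\wedge\beta-\beta\wedge\beta$. The first of these lies in $\mathfrak{spin}(7)$ because the Killing fields preserve $\Theta$. The second does because the same multiplication, applied within a single tangent space, also preserves $\Theta$. The formula for $A_y$ is visibly smooth across $Z$, and each of (a), (b) and (c) is read off from it in a few lines.

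In comparison, the proof in \cite{CO} reduces \eqref{eq:instanton} to a nonlinear ODE, analyses two singular initial value problems using a theorem of Malgrange, and integrates the ODE. It extends the solutions over $Z$ by the removable singularity theorem of \cite{TT}, and obtains (c) from a term-by-term expansion of the energy density. None of these steps occurs here. Our inputs are the definition of the Bryant--Salamon form, the fact that it is parallel, and the standard description of $\mathfrak{spin}(7)\subset\Lambda^2$. The explicit coefficients of the metric are used only in the appendix and in Remark \ref{rem:unique}.

Several ingredients come from earlier work. The quaternionic formulas for the basic instanton and for its singular gauge are classical \cite{Atiyah}. Clarke \cite{Clarke} carried that ansatz over to the Bryant--Salamon spaces, and identities equivalent to \eqref{eq:identity} and \eqref{eq:dbeta} occur in his derivation of a Riccati equation in the $\G_2$ case. The form $\beta$ is implicit in the substitution by which the ODE is integrated in \cite{CO}. It is well known that Killing fields yield abelian instantons (Lemma \ref{lem:Killing}); see \cite{ST} for a recent use. The rescaling in (c) is the usual one for an approximate identity, as in the work of Harvey and Lawson on characteristic currents \cite{HL}. What we add is the observation that these non-abelian connections are instantons by symmetry alone, and the short route to the theorem that results.

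\section{Prerequisites from $\Spin(7)$ geometry}

\subsection{Instantons and Killing fields}

On a $\Spin(7)$-manifold, let $\Lambda^2_{21}$ be the bundle of $2$-forms $\gamma$ with $*\gamma=-\gamma\wedge\Theta$. Equation \eqref{eq:instanton} asks that the components of $F_A$ lie in $\Lambda^2_{21}$. We use the standard identification $\Lambda^2_{21}=\mathfrak{spin}(7)$, see \cite[\S10.5]{Joyce}. It says that, for a skew endomorphism $S$ of a tangent space, $g(S\,\cdot,\cdot)$ lies in $\Lambda^2_{21}$ if and only if $S$ annihilates $\Theta$.

\begin{lemma}\label{lem:Killing}
If the flow of a vector field $\xi$ preserves $g$ and $\Theta$, then $d\xi^\flat$ lies in $\Lambda^2_{21}$.
\end{lemma}

\begin{proof}
The endomorphism $S=\nabla\xi$ is skew, and $d\xi^\flat=2g(S\,\cdot,\cdot)$. Since $\Theta$ is parallel,
\[
0=(\mathcal{L}_\xi\Theta-\nabla_\xi\Theta)(w_1,\dots,w_4)=\sum_{j=1}^4\Theta(w_1,\dots,Sw_j,\dots,w_4).\qedhere
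\]
\end{proof}

\subsection{The Bryant--Salamon structure}

We identify $\mathbb{C}^2$ with $\HH$, and $\mathfrak{su}(2)$ with $\Im\HH$ acting on the left. The imaginary units are denoted $T_1,T_2,T_3$. As in \cite{CO}, norms of $\mathfrak{su}(2)$-valued forms are taken using $-\mathrm{tr}$, so that $|\sum\gamma_iT_i|^2=2\sum|\gamma_i|^2$. Near an orbifold point we work in a uniformising chart $U\times\HH\to U$. All our constructions are invariant under the local group $\Gamma$, and integrals over $E$ and over $Z$ carry the same factor $1/|\Gamma|$.

A local spin frame on $Z$ determines a fibre coordinate $q\in\HH$ on $E$, an $\Im\HH$-valued connection form $\phi$, and the standard basis $\omega_1,\omega_2,\omega_3$ of self-dual $2$-forms. The hypotheses on $g_Z$ say that $\Omega=d\phi+\phi\wedge\phi$ equals $-\frac{s}{24}\omega$, where $\omega=\sum\omega_iT_i$. Put
\[
\rho=|q|^2,\qquad \alpha=dq+\phi q=\alpha_0+\sum\alpha_iT_i,\qquad \tau=-\tfrac12\,\alpha\wedge\bar\alpha=\sum\tau_iT_i .
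\]
A change of frame replaces $(q,\alpha)$ by $(pq,p\alpha)$, where $p$ is a function with values in the unit quaternions. The Bryant--Salamon structure is
\begin{equation}\label{eq:BS}
\Theta=\sum_{i=1}^3\Big(\frac{v^2}{6}\,\omega_i\wedge\omega_i-uv\,\omega_i\wedge\tau_i+\frac{u^2}{6}\,\tau_i\wedge\tau_i\Big),
\qquad g=u\sum_{j=0}^3\alpha_j^2+v\,\pi^*g_Z,
\end{equation}
where $u=(1+c\rho)^{-2/5}$, $v=(1+c\rho)^{3/5}$ and $c=5s/48$. By \cite{BS}, $\Theta$ is a parallel Cayley form for $g$. The appendix matches this normalisation with that of \cite{CO}. In proving the Main Theorem, all that we use about $u$ and $v$ is that they are smooth positive functions of $\rho$ with $u(0)=v(0)=1$.

\section{The $\Spin(7)$-instantons}\label{sec:instantons}

Define
\[
b=\Im(\bar q\alpha),\qquad \beta=u\,b,\qquad \sigma=u\,\bar\alpha\wedge\alpha,\qquad h(\rho)=\int_0^\rho u .
\]
These do not depend on the frame, so they are smooth on all of $E$. We have $h=\rho\,k(\rho)$, where $k(\rho)=\int_0^1u(\theta\rho)\,d\theta$ is smooth and positive, with $k(0)=1$. The form $\sigma$ is $\Im\HH$-valued, with components $2u(\alpha_0\wedge\alpha_1-\alpha_2\wedge\alpha_3)$ and its cyclic permutations in $1,2,3$. These are linearly independent, and $|\sigma|^2=48$.

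\begin{lemma}\label{lem:key}
The components of $d\beta$ and of $\sigma$ lie in $\Lambda^2_{21}$. Moreover,
\begin{align}
dh\wedge\beta-\beta\wedge\beta&=\rho u\,\sigma,\label{eq:identity}\\
d\beta&=\sigma+u'\,d\rho\wedge b+u\,\bar q\,\Omega\,q .\label{eq:dbeta}
\end{align}
In particular, $d\beta-\sigma=O(\rho)$ on compact subsets of $E$.
\end{lemma}

\begin{proof}
Fix $T\in\Im\HH$. For real $\theta$, replacing $\alpha$ by $\alpha e^{\theta T}$ changes neither $\tau$ nor $\sum\alpha_j^2$. Hence it does not change the expressions \eqref{eq:BS}. We use this twice.

First, the flow $q\mapsto qe^{\theta T}$ on $E$ fixes $\rho$ and $\pi$, and pulls $\alpha$ back to $\alpha e^{\theta T}$. So it preserves $g$ and $\Theta$. Its generator $\xi$ is vertical, with $\alpha(\xi)=qT$. Therefore
\[
\xi^\flat=u\Re(\overline{qT}\,\alpha)=\Re(\bar T\beta),
\]
and $\Re(\bar T\,d\beta)$ lies in $\Lambda^2_{21}$ by Lemma \ref{lem:Killing}.

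Second, at any point of $E$ define a skew endomorphism $S$ of the tangent space by $\pi_*(Sw)=0$ and $\alpha(Sw)=\alpha(w)T$. Then $e^{\theta S}$ fixes the forms pulled back from $Z$ and takes $\alpha$ to $\alpha e^{\theta T}$, so $S$ annihilates $\Theta$. Since
\[
g(Sw,w')=u\Re\big(\bar T\,\overline{\alpha(w)}\,\alpha(w')\big)=\tfrac12\Re\big(\bar T\sigma(w,w')\big),
\]
the form $\Re(\bar T\sigma)$ lies in $\Lambda^2_{21}$.

For \eqref{eq:identity}, note that $\bar q\alpha=\frac12d\rho+b$, because $\bar q\phi q$ is imaginary. Thus
\[
\rho\,\bar\alpha\wedge\alpha=\bar\alpha q\wedge\bar q\alpha=(\tfrac12d\rho-b)\wedge(\tfrac12d\rho+b)=d\rho\wedge b-b\wedge b,
\]
and we multiply by $u^2$. Finally, $d\bar q=\bar\alpha+\bar q\phi$ and $d\alpha=\Omega q-\phi\wedge\alpha$ give $db=d(\bar q\alpha)=\bar\alpha\wedge\alpha+\bar q\,\Omega\,q$, which proves \eqref{eq:dbeta}. Its last two terms are $O(\rho)$, since $d\rho$ and $b$ are $O(|q|)$.
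\end{proof}

\begin{proposition}\label{prop:family}
The connections
\[
A_y=\frac{y\,\beta}{1+yh}\quad\text{over }E\quad(y\geq0),\qquad\qquad A_{\lim}=\frac{\beta}{h}\quad\text{over }E\setminus Z,
\]
on the trivial $\mathbb{C}^2$-bundle are smooth $\Spin(7)$-instantons. For $y>0$ the connection $A_y$ is irreducible, and $A_y\to A_{\lim}$ in $C^\infty_{\rm loc}(E\setminus Z)$ as $y\to\infty$.
\end{proposition}

\begin{proof}
The denominators are positive, so the connections are smooth, and $A_0$ is flat. The others have the form $\beta/(\epsilon^2+h)$, with $\epsilon=y^{-1/2}$ for $A_y$ and $\epsilon=0$ for $A_{\lim}$. This expression is smooth on $\mathbb{R}_\epsilon\times(E\setminus Z)$, which gives the convergence. By \eqref{eq:identity}, the curvature $dA+A\wedge A$ is
\begin{equation}\label{eq:curvature}
F=\frac{d\beta}{\epsilon^2+h}-\frac{\rho u\,\sigma}{(\epsilon^2+h)^2},
\end{equation}
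and its components lie in $\Lambda^2_{21}$ by Lemma \ref{lem:key}. At points of $Z$ we get $F_{A_y}=y\sigma$. For $y>0$ the values of this form span $\mathfrak{su}(2)$, so $A_y$ has holonomy $\SU(2)$.
\end{proof}

\begin{remark}\label{rem:unique}
There are no other instantons of the form $w(\rho)\beta$ on $E\setminus Z$. Indeed, such a connection has curvature $w\,d\beta-w^2\rho u\,\sigma+(dw+w^2dh)\wedge\beta$. The components of the last term are decomposable. But $\Lambda^2_{21}$ has no non-zero decomposable element, because its elements satisfy $\gamma\wedge\gamma\wedge\Theta=-|\gamma|^2\dvol$. So $dw=-w^2dh$, and either $w\equiv0$ or $1/w-h$ is constant. The constant is non-negative, since $h$ takes every positive value.
\end{remark}

\section{Compactness of the family}\label{sec:compactness}

It remains to prove parts (a), (b) and (c) of the Main Theorem.

\subsection{Removing the singularity, and bubbling}

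\begin{proof}[Proof of (a)]
A change of frame conjugates $\Im(\alpha\bar q)$ by $p$. Hence
\[
\widetilde A=\phi+\frac{k'}{k}\Im(\alpha\bar q)
\]
defines a smooth $\SU(2)$-connection on $\pi^*E$ over all of $E$. Over $E\setminus Z$ this bundle is trivialised by the unit tautological section $n=q/|q|$. We have $\bar n\,dn+\bar n\phi n=b/\rho$ and $\bar n\Im(\alpha\bar q)\,n=b$. As $h=\rho k$, in this trivialisation $\widetilde A$ becomes
\[
\bar n\,dn+\bar n\widetilde An=\Big(\frac1\rho+\frac{k'}{k}\Big)b=\frac{h'}{h}\,b=A_{\lim}.
\]
So $\widetilde A$ extends $A_{\lim}$, and by continuity it satisfies \eqref{eq:instanton} along $Z$ as well.
\end{proof}

\begin{proof}[Proof of (b)]
Choose a spin frame near $z$. Since $u(0)=1$, it identifies $N_zZ$ isometrically with $\HH$. Put $\Phi_\lambda(x)=\exp_z(\lambda x)$, for $x$ in a fixed ball and $\lambda$ small. By Taylor's theorem $q\circ\Phi_\lambda=\lambda Q$, where $Q$ is smooth in $(\lambda,x)$ and $Q=x$ at $\lambda=0$. When $y\lambda^2=\kappa$ we therefore have
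\[
\Phi_\lambda^*A_y=\frac{\kappa\,u(\lambda^2|Q|^2)\,\Im\big(\bar Q\,dQ+\bar Q\,(\Phi_\lambda^*\phi)\,Q\big)}{1+\kappa\,|Q|^2\,k(\lambda^2|Q|^2)} .
\]
The right-hand side is smooth in $(\lambda,x)$, including at $\lambda=0$. There $\Phi_0^*\phi=0$, so its value is $A^{asd}_\kappa$.
\end{proof}

\subsection{Energy conservation}

The point is that $F_{A_y}$ differs from the curvature of a small basic instanton by a uniformly bounded term.

\begin{proof}[Proof of (c)]
With $\epsilon=y^{-1/2}$, rewrite \eqref{eq:curvature} as
\[
F_{A_y}=B_\epsilon+R_\epsilon,\qquad B_\epsilon=\frac{\epsilon^2\,\sigma}{(\epsilon^2+h)^2},\qquad R_\epsilon=\frac{d\beta-\sigma}{\epsilon^2+h}+\frac{(h-\rho u)\,\sigma}{(\epsilon^2+h)^2}.
\]
On the support of $f$ we have $h\geq k_0\rho$ for some constant $k_0>0$. There we also have $d\beta-\sigma=O(\rho)$ and $h-\rho u=\rho(k-u)=O(\rho^2)$. Hence $|R_\epsilon|\leq C$ and $|B_\epsilon|\leq C/\rho$, with $C$ independent of $\epsilon$. Off $Z$, $B_\epsilon\to0$ and $R_\epsilon\to F_{A_{\lim}}$ pointwise. As $1/\rho=|q|^{-2}$ is locally integrable on $\HH$, dominated convergence gives
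\[
\int_Ef\,\big(2\langle B_\epsilon,R_\epsilon\rangle+|R_\epsilon|^2\big)\longrightarrow\int_Ef\,|F_{A_{\lim}}|^2 .
\]
For the remaining term we use $|\sigma|^2=48$ and $\dvol_g=u^2v^2\,d^4q\;\dvol_Z$, and substitute $q=\epsilon x$ in each fibre:
\[
\int_Ef\,|B_\epsilon|^2=\int_Z\int_\HH\frac{48\,(fu^2v^2)(z,\epsilon x)}{\big(1+|x|^2k(\epsilon^2|x|^2)\big)^4}\,d^4x\;\dvol_Z(z).
\]
The integrand is bounded in absolute value by $C(1+k_0|x|^2)^{-4}$, and it tends to $48f(z)(1+|x|^2)^{-4}$. By dominated convergence the limit is $8\pi^2\int_Zf$, because
\[
\int_\HH\frac{48\,d^4x}{(1+|x|^2)^4}=48\pi^2\int_0^\infty\frac{\rho\,d\rho}{(1+\rho)^4}=8\pi^2 .\qedhere
\]
\end{proof}

This completes the proof of the Main Theorem.

\appendix

\section{Explicit formulas and asymptotics}

Nothing in this appendix is needed for the proofs above.

\subsection*{Polar coordinates}

To pass to the notation of \cite{CO}, work on $E\setminus Z$ and put
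\[
dr=\sqrt u\,d\sqrt\rho,\qquad t^2=\rho u,\qquad \nu^2=\frac{48}{s}\,v,\qquad \eta=\sum\eta_iT_i=\frac b\rho,
\]
with $r=0$ on $Z$. Here $\eta=\bar n\,dn+\bar n\phi n$ is the connection form on the unit sphere bundle. From $\partial_r=2\sqrt{\rho/u}\;\partial_\rho$ we find
\[
\partial_r\nu^2=6t,\qquad \partial_rt=1-2t^2/\nu^2,\qquad t(0)=0,\qquad \nu(0)^2=48/s,
\]
which is the system defining the metric in \cite{CO}. Rescaling $g_Z$ produces every value of $\nu(0)$. Expanding $\bar q\alpha\wedge\bar\alpha q$ gives
\begin{equation}\label{eq:tau}
2\,\bar q\,\tau\,q=d\rho\wedge b+b\wedge b .
\end{equation}
So $u\,\bar n\tau n$ has components $t\,dr\wedge\eta_1+t^2\eta_2\wedge\eta_3$ and its cyclic permutations. Substituting these in \eqref{eq:BS} yields the form $dr\wedge\varphi+\psi$ of \cite{CO}. Finally, $\beta=t^2\eta$ and $h=2\int_0^rt\,dr$. Thus $A_y$ and $A_{\lim}$ are exactly the connections of \cite{CO}, where $y$ is called $y_0$.

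\subsection*{The energy density at infinity}

\begin{proposition}\label{prop:integrable}
For each $y>0$ we have $|F_{A_y}|^2-|F_{A_{\lim}}|^2\in L^1(E)$.
\end{proposition}

\begin{proof}
The function is smooth by (a), so only large $\rho$ matters. Put
\[
m=\frac{c\rho}{5(1+c\rho)}=-\frac{\rho u'}{2u}=\frac{s\rho u}{48v},\qquad a=\frac{\rho u}{\epsilon^2+h}=\frac{3mv}{v-1+3c\epsilon^2/5}.
\]
Equations \eqref{eq:identity} and \eqref{eq:tau} give $d\rho\wedge b=\frac12\rho\,\bar\alpha\wedge\alpha+\bar q\tau q$. So \eqref{eq:dbeta} reads
\[
d\beta=(1-m)\,\sigma-m\,\bar n(2u\tau)n-m\,\bar n(2v\omega)n .
\]
The forms $\sigma$, $\bar n(2u\tau)n$ and $\bar n(2v\omega)n$ are mutually orthogonal, and each has squared norm $48$. By \eqref{eq:curvature},
\[
|F|^2=\frac{48}{\rho^2u^2}\,G(a,m),\qquad G(a,m)=a^2\big((1-m-a)^2+2m^2\big).
\]
As $\rho\to\infty$ we have $m=\frac15+O(\rho^{-1})$, and $a=\frac35+O(\rho^{-3/5})$ for each fixed $\epsilon\geq0$. Since $\partial_aG(a,\frac15)=4a(a-\frac35)^2$, the derivative $\partial_aG(\,\cdot\,,m)$ is $O(\rho^{-1})$ between the values of $a$ for $A_y$ and for $A_{\lim}$. The two values of $G$ therefore differ by $O(\rho^{-8/5})$. The radial volume element is a constant multiple of $u^2v^2\rho\,d\rho$, and $v^2=O(\rho^{6/5})$. Hence the radial integrand is $O(\rho^{-7/5})$, which is integrable at infinity.
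\end{proof}

\end{document}
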